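\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vare}{\varepsilon}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{The Monte Carlo complexity of L\'evy driven BSDEs}
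\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider forward-backward SDEs with jumps and Lipschitz coefficients whose generator depends nonlinearly on $Y$ and on the jump integrand $U$. The forward process has arbitrary dimension and may be degenerate. We show that the cost of computing $Y_0$ with accuracy $\vare$ has the exact exponent
\[
\gamma=\max\Big\{2,\frac{2\beta}{2-\beta}\Big\},
\]
where $\beta$ is the Blumenthal--Getoor index of the noise. For $\beta<2$ and any $\delta>0$ an explicit algorithm needs $O(\vare^{-\gamma-\delta})$ operations on the coefficients, with a constant which does not depend on the dimension. No randomized algorithm has a smaller exponent, even if only evaluations of the terminal function are counted and a polynomial factor in the dimension is allowed. In particular, the Monte Carlo exponent $2$ is attainable if and only if $\beta\le1$.
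\end{abstract}

\noindent\textit{Keywords:} L\'evy driven BSDEs; Malliavin difference operator; multilevel Picard approximation; curse of dimensionality; lower bounds.

\section{Introduction}

Backward stochastic differential equations (BSDEs) with jumps go back to Tang and Li \cite{TL} and to Barles, Buckdahn and Pardoux \cite{BBP}. They represent semilinear integro-differential equations, and they describe control problems in which the intensity of the jumps is chosen or is uncertain. In such problems the generator depends on the jump integrand $U$. A typical equation is
\[
Y_t=g(\Psi_1)+\int_t^1 f\Big(s,\Psi_s,Y_s,\int h(x,U_s(x))\,\nu(dx)\Big)ds-\int_t^1\!\!\int U_s(x)\tilde N(ds,dx),
\]
where $\Psi$ solves an SDE in $\R^d$ and $\nu$ is the L\'evy measure.

Geiss and Steinicke \cite{GS} proved Malliavin differentiability for BSDEs with a nonlinear jump term of this kind. They identified $U_t(x)$ with the change of $Y_t$ caused by an additional jump of size $x$ at time $t$. A main purpose of such representations is numerical: they lead to convergence rates for time discretizations, as in Bouchard and Elie \cite{BE}. The error made by removing the small jumps was determined by Liu, Papapantoleon and Saplaouras \cite{LPS}. These results reduce the BSDE to a long chain of nested conditional expectations. They leave open how much work is needed to compute the solution when $d$ is large.

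For Brownian noise this question has been studied by means of the multilevel Picard method of E et al.\ \cite{EHJK}. Hutzenthaler et al.\ \cite{HJKNW} obtained a cost which is polynomial in $d$ and $1/\vare$ for nonlinearities depending on $Y$. Dependence on the gradient was treated by Hutzenthaler, Jentzen and Kruse \cite{HJK} for the heat equation, and by Neufeld, Nguyen and Wu \cite{NNW} for uniformly elliptic diffusions. For equations with jumps the closest result is due to Neufeld and Wu \cite{NW}. It gives a polynomial bound for generators which do not depend on $U$. We know of no polynomial bound when the generator depends on $U$ and the jumps have infinite variation, and of no lower bound in this setting beyond the one for integration.

\smallskip
In this paper we determine the exponent of the cost (Theorem \ref{main}). If $\beta$ denotes the Blumenthal--Getoor index, then the exponent is
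\[
2\quad\text{for }\beta\le1,\qquad \frac{2\beta}{2-\beta}\quad\text{for }1<\beta<2,\qquad \infty\quad\text{for }\beta=2 .
\]
The upper bound includes the simulation of $\Psi$. It requires neither non-degeneracy, nor differentiability of the data, nor a comparison principle. The lower bound holds for all adaptive randomized algorithms, and for $\beta>1$ it uses one fixed convex generator.

The exponent can be explained as follows. There are about $n=r^{-\beta}$ jumps of size $r$ per unit of time. By It\^o's isometry, their contribution to the generator transmits a perturbation of the data with the factor $r\sqrt n=r^{1-\beta/2}$. To see this contribution one has to resolve the effect of a single jump, and this takes $n$ samples. After $k$ nested steps a perturbation of size $\vare=r^{k(1-\beta/2)}$ thus costs $r^{-k\beta}=\vare^{-2\beta/(2-\beta)}$. We show that both halves of this count are sharp.

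The algorithm builds on the multilevel Picard recursion \cite{EHJK,HJKNW}, on multilevel Monte Carlo and its use for nested expectations \cite{Giles,Heinrich}, and on the levels of small jumps of Dereich and Heidenreich \cite{DH}. The new point is to estimate its bias in $\mathrm L_2(\nu)$, where the isometry applies, and its variance separately on each band of jump sizes. The lower bound uses two priors with equal moments, as in Lepski, Nemirovski and Spokoiny \cite{LNS}, and a recursively defined input distribution, as in Saks and Wigderson \cite{SW}.

\medskip
The paper is organized as follows. Section 2 contains the setting and the cost model. Section 3 provides three tools: the difference formula for $U$, a family of coupled Euler schemes, and a pair of random trees which are hard to distinguish. In Section 4 we state the main theorem, give an example and present the proof. One technical lemma is proved in the appendix.

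\section{Setting}

Let $W$ be a Brownian motion of dimension $m\ge0$. Let $N$ be an independent Poisson random measure on $[0,1]\times E$ with intensity $dt\,\nu(dx)$, where $\nu\ne0$ is a L\'evy measure on $E=\R^e\setminus\{0\}$. We write $\tilde N$ for the compensated measure and $(\F_t)$ for the augmented filtration of $(W,N)$. We fix a Borel function $\kappa\colon E\to\,]0,1]$ with $\int\kappa^2d\nu<\infty$ and put
\[
\beta:=\inf\Big\{p>0:\int\kappa^p\,d\nu<\infty\Big\}\in[0,2].
\]
For the standard choice $\kappa(x)=1\wedge|x|$ this is the Blumenthal--Getoor index. We consider
\begin{align}
\Psi_t&=\psi_0+\int_0^tb(\Psi_s)ds+\int_0^t\sigma(\Psi_s)dW_s+\int_0^t\!\!\int_E\eta(\Psi_{s-},x)\tilde N(ds,dx),\label{sde}\\
Y_t&=g(\Psi_1)+\int_t^1F_s\,ds-\int_t^1Z_s\,dW_s-\int_t^1\!\!\int_EU_s(x)\tilde N(ds,dx),\label{bsde}
\end{align}
where $\Psi$ takes values in $\R^d$, $Y$ is real, and
\[
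F_s:=f(s,\Psi_s,Y_s,\Gamma_s),\qquad \Gamma_s:=\int_Eh(x,U_s(x))\,\nu(dx).
\]
All coefficients are Borel functions, $h$ takes values in a Euclidean space, and $|\cdot|$ is the Euclidean or Hilbert--Schmidt norm. For a fixed $L\ge1$ we assume:

\begin{itemize}
\item[$(\mathbf A_\Psi)$] $b$ and $\sigma$ are bounded by $L$ and $L$-Lipschitz. For each $x$, the function $\eta(\cdot,x)$ is bounded by $L\kappa(x)$ and $L\kappa(x)$-Lipschitz.
\item[$(\mathbf A_f)$] $g$ and $f(\cdot,\cdot,0,0)$ are bounded by $L$. The functions $g$ and $f(t,\cdot,\cdot,\cdot)$ are $L$-Lipschitz. For each $x$, the function $h(x,\cdot)$ is $L\kappa(x)$-Lipschitz and $h(x,0)=0$.
\end{itemize}

The generator is then Lipschitz in $(Y,U)\in\R\times\mathrm L_2(\nu)$. By \cite[Lemma 2.4]{TL} and \cite[Proposition 2.2]{BBP}, equation \eqref{bsde} has a unique square integrable solution, and this solution is Lipschitz in $\mathrm L_2$ with respect to the data. The same holds if the system is started at $(t_0,\psi)$. Uniformly in the starting point,
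\begin{equation}\label{apriori}
\E\int_{t_0}^1\big(|F_t|^2+\|U_t\|^2_{\mathrm L_2(\nu)}\big)dt\le C(L,\textstyle\int\kappa^2d\nu).
\end{equation}

\medskip\noindent{\bf Notation for algorithms}
\begin{itemize}
\item We use the standard model of information-based complexity \cite{TWW}. A randomized algorithm knows $\nu,\kappa,\psi_0,b,\sigma,\eta,h$. It evaluates $g$ and $f$ at points which it chooses adaptively, and returns a number $\hat Y$. Its error is $(\E|\hat Y-Y_0|^2)^{1/2}$.
\item $\comp(\vare,d)$ is the infimum of all $n$ with the following property. For every admissible $(\psi_0,b,\sigma,\eta,h)$ in dimension at most $d$ there is an algorithm which, for all admissible $(g,f)$, has error at most $\vare$ and makes on average at most $n$ evaluations. We put $\comp(\vare):=\sup_d\comp(\vare,d)$.
\item The \emph{total cost} also counts all other operations. We write $\cc$ for a bound on the cost of each of the following:
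\begin{itemize}
\item an evaluation of $g,f,h,\kappa,\sigma,\eta$ or of $b-\int_{\{\kappa>r\}}\eta(\cdot,x)\nu(dx)$, and a sum or product of such values;
\item a sample of a standard scalar distribution or of a Brownian increment;
\item a sample of $\nu$ restricted to a set $\{r<\kappa\le r'\}$ and normalized.
\end{itemize}
The masses of these sets are taken as known.
\end{itemize}

\section{Differences, Euler schemes and random trees}

\subsection{The jump integrand as a difference}

For a square integrable $\xi$ we write $U^\xi$ for the integrand with respect to $\tilde N$ in its martingale representation. The following form of the Clark--Ocone formula is known; see \cite{LP}, and compare \cite[Lemma 3.2, Theorem 4.4]{GS}.

\begin{lemma}\label{difference}
If $\xi=\xi(W,N)$ is a bounded functional, then for a.e.\ $(t,x)$
\[
U^\xi_t(x)=\E\big[\xi(W,N+\delta_{(t,x)})-\xi(W,N)\,\big|\,\F_t\big]\quad\text{a.s.}
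\]
\end{lemma}

\begin{proof}
Let $\varphi$ be bounded, predictable and supported in some set $\{\kappa>r\}$. The expectation $\E[\xi\iint\varphi\,d\tilde N]$ equals $\E\iint U^\xi\varphi\,d\nu dt$ by the isometry. By Mecke's formula it also equals $\E\iint(\xi(W,N+\delta_{(t,x)})-\xi(W,N))\varphi\,d\nu dt$.
\end{proof}

For $\lambda\ge2$ and a process $H$ on $[t_0,1]$ we use the norm
\begin{equation}\label{norm}
\|H\|_{t_0}^2:=\E\int_{t_0}^1e^{\lambda(t+t_0-2)}|H_t|^2dt .
\end{equation}
For fields $H_t(x)$ the absolute value is replaced by the norm of $\mathrm L_2(\nu)$. Suppose that $(Y',Z',U')$ solves \eqref{bsde} on $[t_0,1]$ with a given terminal value $\xi'$ and a given process $F'$. It\^o's formula for $e^{\lambda t}|Y'_t|^2$ and the inequality $2Y'F'\le\frac\lambda2|Y'|^2+\frac2\lambda|F'|^2$ yield
\begin{equation}\label{energy}
\|Y'\|_{t_0}^2+\|U'\|_{t_0}^2\le\E|\xi'|^2+\frac2\lambda\|F'\|_{t_0}^2 .
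\end{equation}

\subsection{Coupled Euler schemes}\label{sec:euler}

Let $p\in[1,2[$ be such that $c_p:=\int\kappa^pd\nu<\infty$, and let $M\ge5$ be an integer. We put
\[
Q:=2M,\quad K:=\lceil Q^{2p/(2-p)}\rceil,\quad r_i:=Q^{-2i/(2-p)},\quad B_j:=\{r_{j+1}<\kappa\le r_j\}.
\]
Then $K\ge Q^2$ and $r_i\le Q^{-i}$. In this subsection and in Subsection \ref{sec:upper}, constants $C$ depend only on $L,p,c_p,M$. From the definition of $c_p$ we get
\begin{equation}\label{scales}
\begin{gathered}
\int_{\{\kappa\le r_i\}}\kappa^2d\nu\le CQ^{-2i},\qquad \nu(\kappa>r_i)\le CK^i,\\
\Big(\int_{\{\kappa>r_i\}}\kappa\,d\nu\Big)^2\le CQ^{-2i}K^i,\qquad r_j^2\,\nu(B_j)\le CQ^{-2j}.
\end{gathered}
\end{equation}
Let $b^i:=b-\int_{\{\kappa>r_i\}}\eta(\cdot,x)\nu(dx)$. The scheme of level $i$ is the pair $(\Psi^i,\bar\Psi^i)$ given by
\[
d\Psi^i_u=b^i(\bar\Psi^i_u)du+\sigma(\bar\Psi^i_u)dW_u+\int_{\{\kappa>r_i\}}\eta(\Psi^i_{u-},x)N(du,dx).
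\]
Here $\bar\Psi^i$ is reset to $\Psi^i$ at the multiples of $K^{-i}$ and is constant in between.

Fix a finest level $n$. All levels are driven by the same noise, so that $S:=(\Psi^i,\bar\Psi^i)_{0\le i\le n}$ is a time-inhomogeneous Markov process. It can be started at any time $t$ from any state $s=(\psi^i,\bar\psi^i)_{i\le n}$. An atom $(t,x)$ of $N$ at a time off the grids changes $s$ into the state $s\oplus x$, in which $\psi^i$ is replaced by $\psi^i+\eta(\psi^i,x)\mathbf 1_{\{\kappa(x)>r_i\}}$ for every $i$. We measure the disagreement of the levels by
\[
V(s):=1+\sum_{i=0}^nM^{2i}|\psi^i-\psi^n|^2 .
\]

\begin{lemma}\label{euler}
Let $S$ start from $(t,s)$, and let $\Psi$ be the exact solution started from $(t,\psi^n)$. For $u\in[t,1]$, $i\le n$ and $x\in E$,
\[
\E|\Psi^i_u-\Psi_u|^2\le CM^{-2i}V(s),\qquad \E V(S_u)\le CV(s),\qquad V(s\oplus x)\le CV(s).
\]
\end{lemma}

\begin{proof}
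The process $\Psi^i$ satisfies \eqref{sde} with the additional terms
\[
\big(b^i(\bar\Psi^i)-b^i(\Psi^i)\big)du+\big(\sigma(\bar\Psi^i)-\sigma(\Psi^i)\big)dW-\int_{\{\kappa\le r_i\}}\eta(\Psi^i_-,x)\tilde N(du,dx).
\]
By \eqref{scales}, $b^i$ is bounded and Lipschitz with a constant $L_i$ such that $L_i^2\le CQ^{-2i}K^i$. After the first grid time we have
\[
\E|\Psi^i_u-\bar\Psi^i_u|^2\le C(K^{-i}+L_i^2K^{-2i})\le CK^{-i}.
\]
The first grid time is reached within time $K^{-i}$, and therefore
\[
\E\int_t^1\big(1\wedge|\Psi^i_u-\bar\Psi^i_u|^2\big)du\le CK^{-i}.
\]
Hence the integrals of the additional terms have second moments at most $CQ^{-2i}$. Gronwall's lemma gives
\[
\E|\Psi^i_u-\Psi_u|^2\le C\big(|\psi^i-\psi^n|^2+Q^{-2i}\big).
\]
Since $\sum_iM^{2i}Q^{-2i}\le2$, the first two assertions follow. For the third, note that in the state $s\oplus x$ the distance between the levels $i$ and $n$ is at most $(1+L)|\psi^i-\psi^n|+Lr_i$.
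\end{proof}

\subsection{Two random trees}\label{sec:trees}

Let $\phi$ be a real, even Schwartz function whose Fourier transform $\hat\phi$ is nonnegative, not identically zero, and supported in $\{1\le|t|\le2\}$. For a small fixed $\delta_0>0$,
\[
\mu_\pm(da):=\Big(\frac2\pi(1+a^2)^{-2}\mp\delta_0\phi(a)\Big)da
\]
are symmetric probability measures with variance one. Their characteristic functions agree on $[-1,1]$. From $|a|=\frac2\pi\int_0^\infty t^{-2}(1-\cos at)dt$ we obtain
\begin{equation}\label{absgap}
\int|a|\,\mu_+(da)-\int|a|\,\mu_-(da)=\frac{4\delta_0}\pi\int_0^\infty\frac{\hat\phi(t)}{t^2}dt>0 .
\end{equation}
For $a\in\R^n$ and $z\in\{-1,1\}^n$ let
\[
\zeta_a(z):=\tfrac12\sin(a\cdot z/\sqrt n).
\]
A \emph{tree} of depth $j$ is a map $T\colon(\{-1,1\}^n)^j\to\{-1,1\}$. Its values are called \emph{leaves}, and the maps $T_z:=T(z,\cdot)$ are its \emph{subtrees}. For $\theta=\pm1$ we define laws $\bP^j_\theta$ on the trees of depth $j$, starting with $\bP^0_\theta:=\delta_\theta$. A sample of $\bP^{j+1}_\theta$ is drawn in three stages:
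\begin{enumerate}[(a)]
\item draw $a$ from $\mu_\theta^{\otimes n}$;
\item given $a$, draw independent signs $\theta_z$ with mean $\zeta_a(z)$;
\item given these signs, draw independent subtrees $T_z$ from $\bP^j_{\theta_z}$.
\end{enumerate}
For $j\ge1$ every tree has positive probability under both laws. The \emph{transcript} of an algorithm is the record of its random choices, its queries and the answers.

\begin{lemma}\label{trees}
Let $q:=\lfloor n/\log^2n\rfloor$. Let $\delta_j$ be the largest total variation distance between the laws of the transcript under $\bP^j_+$ and $\bP^j_-$, taken over all adaptive randomized algorithms which read at most $q^j$ leaves. For fixed $j\ge1$, $\delta_j$ tends to zero faster than every power of $n$.
\end{lemma}

\begin{proof}
{\tt Step 1.} Let $j=1$. We may assume that the algorithm is deterministic and reads $q$ distinct leaves. Given $a$, the sequence of answers $y\in\{-1,1\}^q$ has probability
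\[
p_y(a)=\prod_{i=1}^q\frac{1+y_i\zeta_a(z^i)}2,
\]
where $z^i$ depends on $y_1,\dots,y_{i-1}$. Fix all coordinates of $a$ but one, and write that one as $\sqrt n\,v$. Then $p_y=\sum_{|l|\le q}c_{y,l}e^{\mathrm ilv}$ is a trigonometric polynomial in $v$.

Let $w=\frac12\sin(\varphi+\mathrm iu)$ with real $\varphi$ and $|u|\le1$. Then $(\operatorname{Re}w)^2\le0.6$ and $(\operatorname{Im}w)^2\le0.35u^2$, so that
\[
\frac{|1+w|+|1-w|}2\le1+\frac{(\operatorname{Im}w)^2}{2(1-(\operatorname{Re}w)^2)}\le e^{u^2/2}.
\]
Summing first over $y_q$, then over $y_{q-1}$, and so on, we get $\sum_y|p_y(v+\mathrm iu)|\le e^{qu^2/2}$. In the integral for $c_{y,l}$ we shift the path to $\operatorname{Im}v=-l/q$ and find
\[
\sum_y|c_{y,l}|\le e^{-l^2/(2q)}.
\]
Now change the law of the chosen coordinate from $\mu_+$ to $\mu_-$. The frequencies $|l|\le\sqrt n$ are not affected. Hence the law of $y$ moves by at most $2qe^{-n/(2q)}$ in total variation. Changing the $n$ coordinates one after the other gives $\delta_1\le2qn\,e^{-(\log^2n)/2}$.

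\smallskip
{\tt Step 2.} It remains to show $\delta_{j+1}\le\delta_1+2q^{j+1}\delta_j$. We regard each subtree as answering sequentially, from its conditional law given its earlier answers.

A \emph{simulated} subtree gives its first $q^j$ answers according to $\bP^j_+$. If it is queried once more, it reads $\theta_z$ and continues with $\bP^j_{\theta_z}$, conditioned on the answers already given. If all subtrees are simulated, then an algorithm with $q^{j+1}$ queries causes at most $q$ of the signs $\theta_z$ to be read. These signs have the law $\bP^1_\pm$. So the two simulated transcripts are at distance at most $\delta_1$.

To compare the simulation with the truth, fix all signs $\theta_z$. Let $H_i$ be the experiment in which exactly the first $i$ subtrees to be visited are simulated. The experiments $H_{i-1}$ and $H_i$ agree until the $i$th subtree is first visited. From then on, and until this subtree receives query number $q^j+1$, the rest of the experiment is a randomized algorithm which reads at most $q^j$ of its leaves. Thus the histories up to that moment are at distance at most $\delta_j$. Afterwards both experiments use the same transition rule. At most $q^{j+1}$ subtrees are visited, so for each value of $\theta$ the simulation changes the law of the transcript by at most $q^{j+1}\delta_j$.
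\end{proof}

\section{The complexity of BSDEs with jumps}

The lower bound will only need forward equations driven by one real L\'evy martingale. Fix any Borel function $\iota\colon E\to\R$ with $|\iota|=\kappa$, put $J_t:=\int_0^t\!\int\iota\,d\tilde N$, and consider
\begin{equation}\label{simple}
d\Psi_t=e_1\,dt+a(\Psi_{t-})\,dJ_t,\qquad\Psi_0=0,
\end{equation}
where $e_1$ is the first unit vector and $a$ is bounded by $1$ and $1$-Lipschitz. If $\nu$ is carried by $[-1,1]$ and $\kappa(x)=|x|$, we may take $\iota(x)=x$. Then $J$ is the compensated jump part of the given L\'evy process.

\begin{theorem}\label{main}
Assume $(\mathbf A_\Psi)$ and $(\mathbf A_f)$. Let $\gamma:=\max\{2,2\beta/(2-\beta)\}$, with $\gamma:=\infty$ for $\beta=2$. Then the following assertions hold.
\begin{enumerate}[(i)]
\item Let $\beta<2$ and $\delta>0$. For every $\vare\in\,]0,1[$ the algorithm of Subsection \ref{sec:upper} computes $Y_0$ with error at most $\vare$. It makes at most $C\vare^{-\gamma-\delta}$ evaluations of $g$ and $f$, and its expected total cost is at most $C\cc\,\vare^{-\gamma-\delta}$. The constant $C$ depends only on $\delta,L,\nu,\kappa$, and not on $d$ or $m$.
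\item If $\gamma'<\gamma$, then there are no constants $C,\rho\ge0$ such that
\[
\comp(\vare,d)\le C\,d^\rho\vare^{-\gamma'}\quad\text{for all }d\ge1,\ \vare\in\,]0,1[ .
\]
This remains true if the forward equation has the form \eqref{simple} and the generator is fixed to be $\int\kappa|U|\,d\nu$ for $\beta>1$, and $0$ for $\beta\le1$.
\item We have
\[
\limsup_{\vare\to0}\frac{\log\comp(\vare)}{\log(1/\vare)}=\gamma .
\]
The limit exists if $\beta\le1$, and also if $\nu(r/2<\kappa\le r)\ge r^{-\beta+o(1)}$ as $r\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The bounds on the size of the data may grow with $d$. Suppose that they are multiplied by $D\ge1$ while the Lipschitz constants stay fixed. Dividing $\Psi,Y,Z,U$ by $D$ restores the assumptions, and the cost is multiplied by $D^{\gamma+\delta}$. If $D$ and $\cc$ are polynomial in $d$, then so is the total cost.
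\item The exponent $\gamma$ also appears in \cite{DH}, as an upper bound for the cost of computing the expectation of a functional of $\Psi$. There it is caused by the simulation, and it can be lowered by a Gaussian correction \cite{Dereich}. For BSDEs no improvement of the simulation can lower it, since in (ii) simulation is free.
\item The generator does not depend on $Z$. This is no restriction for pure jump noise, but dependence on $Z$ in the presence of a Brownian part is not covered. The forward equations in the lower bound are degenerate, and we make no claim about optimality for smaller, non-degenerate classes.
\end{enumerate}
\end{remark}

\begin{example}
Let $\nu(dx)=|x|^{-1-\beta}\mathbf 1_{\{|x|\le1\}}dx$ with $0<\beta<2$, and $\kappa(x)=|x|$. The generator $\int\kappa|U|\,d\nu$ is the supremum of $\int\vartheta U\,d\nu$ over all $|\vartheta|\le\kappa$. It describes the largest expected payoff when the intensity of jumps of size $x$ is only known up to the relative error $|x|$. The associated equation is
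\[
\partial_tu+\mathcal Lu+\int|x|\,\big|u(t,\psi+\eta(\psi,x))-u(t,\psi)\big|\,\nu(dx)=0,\qquad u(1,\cdot)=g,
\]
where $\mathcal L$ is the infinitesimal generator of $\Psi$. For $\beta=3/2$ its complexity is $\vare^{-6+o(1)}$. Without the last term, $O(\vare^{-2})$ evaluations of $g$ are enough.
\end{example}

\subsection{Proof of Theorem \ref{main} (i)}\label{sec:upper}

We use the notation of Subsection \ref{sec:euler}. The algorithm consists of the following recursively defined random functions of a time $t$ and a state $s$. Every call uses fresh independent randomness. We write $\langle X\rangle_R$ for the mean of $R$ independent copies of $X$, and we set $\Phi_0:=0$ and $\hat U_{-1,j}:=0$.

\begin{itemize}
\item Run $S$ from $(t,s)$ and draw $\tau$ uniformly from $[t,1]$. Put $\Theta_0(t,s):=g(\Psi^0_1)$ and, for $i\ge1$,
\[
\Theta_i(t,s):=g(\Psi^i_1)-g(\Psi^{i-1}_1)+(1-t)\big(\Phi_i(\tau,S_\tau)-\Phi_{i-1}(\tau,S_\tau)\big).
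\]
\item The estimators of $Y$ and $U$ are
\begin{align*}
\hat Y_{k,j}(t,s)&:=\sum_{i=0}^k\big\langle\Theta_i(t,s)\big\rangle_{K^{k+j-i}},\\
\hat U_{k,j}(t,s,x)&:=\hat Y_{k,j}(t,s\oplus x)-\hat Y_{k,j}(t,s).
\end{align*}
The index $k$ controls their bias. The index $j$ provides the extra samples which are needed on the band $B_j$.
\item Draw $x$ from $\nu(\,\cdot\,\cap B_j)/\nu(B_j)$ and put
\[
H_{k,j}(t,s):=\nu(B_j)\big(h(x,\hat U_{k,j}(t,s,x))-h(x,\hat U_{k-1,j}(t,s,x))\big).
\]
Bands of measure zero are omitted.
\item For $1\le\ell\le n$ the estimators of $\Gamma$ and $F$ are
\begin{align*}
\hat\Gamma_\ell(t,s)&:=\sum_{j,k\ge0,\ j+k<\ell}\big\langle H_{k,j}(t,s)\big\rangle_{K^{\ell-1-j-k}},\\
\Phi_\ell(t,s)&:=f\big(t,\psi^\ell,\hat Y_{\ell-1,0}(t,s),\hat\Gamma_\ell(t,s)\big).
\end{align*}
\end{itemize}
The output is $\hat Y_{n,0}(0,s_*)$, where all entries of $s_*$ are equal to $\psi_0$. By induction, each $\Phi_\ell(t,s)$ has a second moment which is bounded in $(t,s)$. We denote its mean by $\bar\Phi_\ell(t,s)$.

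For a starting point $(t_0,s_0)$ let $(\Psi,Y,U,\Gamma,F)$ be the exact solution started from $(t_0,\psi^n_0)$, driven by the same noise as $S$. Expectations include the randomness of the estimators, which is independent of that noise. With the norm \eqref{norm} put
\[
e_\ell:=\sup_{(t_0,s_0)}\frac{\|\Phi_\ell(\cdot,S)-F\|_{t_0}}{V(s_0)^{1/2}} .
\]
We shall find $A\ge1$ and $\lambda\ge2$, independent of $n$, such that
\begin{equation}\label{claim}
e_\ell\le AM^{-\ell},\qquad0\le\ell\le n .
\end{equation}
By \eqref{apriori}, $e_0\le C$. Assume that \eqref{claim} holds for all indices smaller than $\ell$. Fix $(t_0,s_0)$ and abbreviate $D:=(1+A\lambda^{-1/2})V(s_0)^{1/2}$. The constants $C$ below do not depend on $A$, $\lambda$, $\ell$ or $n$.

\medskip
{\tt Step 1.} We bound the variance of $\hat Y_{k,j}$ for $k<\ell$. The weight in the norm $\|\cdot\|_t$ is at least $e^{-2\lambda(1-t)}$. Hence Lemma \ref{euler} and the induction hypothesis give, for $i<\ell$,
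\[
\E\,\Theta_i(t,s)^2\le CA^2e^{2\lambda(1-t)}M^{-2i}V(s).
\]
Since $K\ge4M^2$, it follows that
\begin{equation}\label{var}
\Var\hat Y_{k,j}(t,s)\le CA^2e^{2\lambda(1-t)}K^{-j}M^{-2k}V(s).
\end{equation}
By Lemma \ref{euler} the same bound holds with $s\oplus x$ on the left-hand side. The lemma also yields
\begin{equation}\label{volterra}
\E\int_{t_0}^1e^{\lambda(t+t_0-2)}e^{2\lambda(1-t)}V(S_t)\,dt\le\frac C\lambda V(s_0).
\end{equation}

\smallskip
{\tt Step 2.} We turn to the bias. The means of the $\Theta_i$ telescope, so that
\[
y_k(t,s):=\E\hat Y_{k,j}(t,s)=\E\Big[g(\Psi^k_1)+\int_t^1\bar\Phi_k(u,S_u)du\Big],
\]
where $S$ starts from $(t,s)$. By the Markov property, $Y^k_t:=y_k(t,S_t)$ solves the BSDE with terminal value $g(\Psi_1^k)$ and given generator $\bar\Phi_k(u,S_u)$. An additional atom at $(t,x)$ leaves the past unchanged and replaces $S_t$ by $S_t\oplus x$. So by Lemma \ref{difference} the jump integrand of this BSDE is
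\[
U^k_t(x)=y_k(t,S_t\oplus x)-y_k(t,S_t)\quad\text{a.e.}
\]
This is exactly the mean of $\hat U_{k,j}$ at $(t,S_t,x)$. We apply \eqref{energy} to $Y^k-Y$ and use Jensen's inequality and Lemma \ref{euler}. This gives
\[
\|Y^k-Y\|_{t_0}+\|U^k-U\|_{t_0}\le CDM^{-k}.
\]
Now add the fluctuations, which are controlled by \eqref{var} and \eqref{volterra}. On $B_j$ the factor $K^{-j}$ in \eqref{var} compensates $\nu(B_j)\le CK^j$. Evaluating the estimators along $S$, we obtain for $0\le k<\ell$ and $j\ge0$
\begin{equation}\label{YU}
\|\hat Y_{k,0}-Y\|_{t_0}+\|(\hat U_{k,j}-U)\mathbf 1_{B_j}\|_{t_0}\le CDM^{-k}.
\end{equation}
By \eqref{apriori}, the bound on the second term also holds for $k=-1$.

\smallskip
{\tt Step 3.} We estimate $\hat\Gamma_\ell-\Gamma$. The means of the $H_{k,j}$ telescope in $k$. Hence $\hat\Gamma_\ell(t,s)$ has the mean
\[
\bar\Gamma_\ell(t,s)=\sum_{j<\ell}\int_{B_j}\E\,h\big(x,\hat U_{\ell-1-j,j}(t,s,x)\big)\nu(dx).
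\]
We apply the Cauchy--Schwarz inequality on each $B_j$, $j<\ell$, and on $\{\kappa\le r_\ell\}$. By \eqref{scales}, \eqref{YU} and \eqref{apriori},
\[
\|\bar\Gamma_\ell-\Gamma\|_{t_0}\le CD\sum_{j<\ell}Q^{-j}M^{-(\ell-1-j)}+CQ^{-\ell}\le CDM^{-\ell}.
\]
In the same way,
\[
\|H_{k,j}\|_{t_0}^2\le L^2r_j^2\,\nu(B_j)\,\|(\hat U_{k,j}-\hat U_{k-1,j})\mathbf 1_{B_j}\|_{t_0}^2\le CD^2Q^{-2j}M^{-2k}.
\]
Given $(t,S_t)$, the samples in $\hat\Gamma_\ell$ are independent. Since $K\ge Q^2$,
\begin{align*}
\|\hat\Gamma_\ell-\bar\Gamma_\ell\|_{t_0}^2&\le CD^2\sum_{j+k<\ell}K^{-(\ell-1-j-k)}Q^{-2j}M^{-2k}\\
&\le CD^2\sum_{k<\ell}(\ell-k)Q^{-2(\ell-1-k)}M^{-2k}\le CD^2M^{-2\ell}.
\end{align*}
Together with \eqref{YU}, Lemma \ref{euler} and the Lipschitz property of $f$, this shows
\[
e_\ell\le C_1(1+A\lambda^{-1/2})M^{-\ell}.
\]
We may take $C_1\ge1$ so large that also $e_0\le C_1$. The choice $A:=2C_1$, $\lambda:=4C_1^2$ then closes the induction and proves \eqref{claim}.

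Since $V(s_*)=1$, the bias of the output is at most $CM^{-n}+e^\lambda e_n$. Its variance is bounded by \eqref{var} with $k=n$. Hence its error is at most $C'M^{-n}$, where $C'$ depends only on $L,p,c_p,M$.

\medskip
{\tt Step 4.} We count the operations. The functions $\Theta_i$, $\hat Y_{i,j}$ and $\Phi_i$ involve only the levels $0,\dots,i$ of the state, so only these are simulated. By \eqref{scales}, these levels have on average at most $CK^i$ grid and jump times. Thus, apart from the calls of $\Phi_i$ and $\Phi_{i-1}$, one sample of $\Theta_i$ costs on average at most $C\cc(i+1)K^i\le c(2K)^i$, with $c=C\cc$.

Suppose that $\Theta_i$ costs at most $2c(2K)^i$ for all $i<\ell$. For $k<\ell$, the estimator $\hat Y_{k,j}$ then costs at most $4c\,2^kK^{k+j}$, and $H_{k,j}$ at most $17c\,2^kK^{k+j}$. Consequently $\Phi_\ell$ costs at most
\[
c+4c(2K)^{\ell-1}+17cK^{\ell-1}\sum_{k<\ell}(\ell-k)2^k\le73c(2K)^{\ell-1},
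\]
and so does $\Phi_{\ell-1}$. Since $K\ge100$, the cost of $\Theta_\ell$ is at most $2c(2K)^\ell$. By induction the output costs at most $4c(2K)^n$. The same recursion bounds the number of evaluations of $g$ and $f$ by $C(2K)^n$.

Take the smallest $n\ge0$ with $C'M^{-n}\le\vare$. The exponent of the cost is $\log(2K)/\log M$, and this tends to $2p/(2-p)$ as $M\to\infty$. It remains to choose $p$ slightly larger than $\max\{1,\beta\}$, and then $M$ large. \qed

\subsection{Proof of Theorem \ref{main} (ii) and (iii)}

The first lemma says that a Lipschitz terminal function can detect the jumps of a given size, at the price of a fixed power of that size. Its proof is in the appendix.

\begin{lemma}\label{reading}
Let $r>0$ be sufficiently small, with $\nu(r/4<\kappa\le r/2)\ge1$. There is a set $B$ with
\[
\{r/4<\kappa\le r/2\}\subseteq B\subseteq\{r/8<\kappa\le r\}
\]
which has the following property. Put $\Delta:=\log2/\nu(B)$ and $I_i:=\,](i-1)\Delta,i\Delta]$ for $i\Delta\le1$. Let $\chi_i:=1$ if $N(I_i\times B)\ge1$, and $\chi_i:=-1$ otherwise. Then there are an equation \eqref{simple} of dimension $d\le r^{-200}$ and $r^{-200}$-Lipschitz functions $R_i\colon\R^d\to[-1,1]$ such that $R_i(\Psi_1)$ depends only on the noise in $I_i$, and
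\[
\PP\big(R_i(\Psi_1)\ne\chi_i\big)\le r^5 .
\]
\end{lemma}

In Steps 1 to 5 we assume $\beta>1$ and use the generator $\int\kappa|U|\,d\nu$. Fix $p\in\,]1,\beta[$ and $k\ge1$. There are arbitrarily small $r$ with
\begin{equation}\label{goodscale}
\nu(r/4<\kappa\le r/2)\ge r^{-p},
\end{equation}
since otherwise $\int\kappa^{p'}d\nu<\infty$ for all $p'>p$. For such an $r$ we apply Lemma \ref{reading} and put
\[
n:=\lfloor r^{-p}/k\rfloor,\qquad\alpha:=r\sqrt n .
\]
As $r\to0$ we have $n\to\infty$ and $\alpha\to0$. All estimates below hold for sufficiently small $r$, depending on $k,p,\nu,\kappa$. The $\chi_i$ are independent symmetric signs. Since $kn\Delta\le1$, we can group the first $kn$ intervals $I_i$ into $k$ \emph{blocks} of $n$ intervals each.

\medskip
{\tt Step 1.} We study the BSDE on one block $I$, and number its intervals $1,\dots,n$. For a terminal value $\xi$ which depends only on the noise in $I$, let $\cE(\xi)$ be the value of the solution at the beginning of $I$. The map $\cE$ is positively homogeneous and commutes with the addition of constants. Moreover,
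\begin{equation}\label{stab}
|\cE(\xi')-\cE(\xi)|\le C\|\xi'-\xi\|_2,
\end{equation}
where $C$ depends only on $\int\kappa^2d\nu$.

Better estimates hold if $\xi$ depends only on the atoms of $N$ in $I\times B$. Then the solution does so as well, and its jump integrand vanishes outside $B$. Put $\cA(\xi):=\int_I\int\kappa|U^\xi|\,d\nu dt$. The Cauchy--Schwarz inequality and the isometry give
\[
\|\cA(\xi)\|_2\le(n\Delta r^2\nu(B))^{1/2}\|\xi\|_2\le\alpha\|\xi\|_2 .
\]
Let $X$ be the integral of the generator over $I$. It satisfies $X=\cA(\xi+X)$, and $\cE(\xi)=\E(\xi+X)$. For two such terminal values we have $|X'-X|\le\cA(\xi'-\xi)+\cA(X'-X)$. Since $\alpha\le1/2$, it follows that $\|X'-X\|_2\le2\|\cA(\xi'-\xi)\|_2$. In particular, $\|X\|_2\le2\alpha\|\xi\|_2$. Using also $|X-\cA(\xi)|\le\cA(X)$, we obtain
\begin{align}
|\cE(\xi')-\cE(\xi)|&\le|\E(\xi'-\xi)|+2\|\cA(\xi'-\xi)\|_2,\label{E1}\\
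|\cE(\xi)-\E\xi-\E\cA(\xi)|&\le2\alpha^2\|\xi\|_2 .\label{E2}
\end{align}

By Lemma \ref{difference}, $U^{\chi_i}\ge0$ and $\E U_t^{\chi_i}(x)=1$ on $I_i\times B$. Hence
\[
\varrho:=\E\cA(\chi_i)=\Delta\int_B\kappa\,d\nu\ge\frac r{12},\qquad\|\cA(\chi_i)\|_2\le r .
\]
Any function of $\chi=(\chi_1,\dots,\chi_n)$ can be written as $\xi=\E\xi+\sum_ic_i\chi_i$, where $c_i$ depends on $\chi_1,\dots,\chi_{i-1}$. Then $\cA(\xi)=\sum_i|c_i|\cA(\chi_i)$, and by independence
\begin{equation}\label{Aci}
\E\cA(\xi)=\varrho\sum_i\E|c_i|,\qquad\|\cA(\xi)\|_2\le r\sum_i\|c_i\|_2 .
\end{equation}

\smallskip
{\tt Step 2.} We show that $\cE$ distinguishes $\mu_+$ from $\mu_-$. Expectations with respect to the random inputs of Subsection \ref{sec:trees} are denoted by $\bE_\pm$. For $\xi=\zeta_a(\chi)$ we have $\E\xi=0$ and
\[
c_i=\frac12\cos\Big(\sum_{l<i}\frac{a_l\chi_l}{\sqrt n}\Big)\sin\Big(\frac{a_i}{\sqrt n}\Big)\prod_{l>i}\cos\Big(\frac{a_l}{\sqrt n}\Big).
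\]
Under $\mu_\pm^{\otimes n}$ the factors are independent. Both measures have variance one, so $\bE_\pm|\cos(a_1/\sqrt n)|=1-(1+o(1))/(2n)$. Also $\sqrt n\,\bE_\pm|\sin(a_1/\sqrt n)|\to\int|a|\mu_\pm(da)$. With a standard normal variable $\mathcal N$, the central limit theorem now gives
\[
\frac1{\sqrt n}\,\bE_\pm\sum_i\E|c_i|\longrightarrow\frac12\int|a|\,\mu_\pm(da)\int_0^1\E|\cos(\sqrt t\,\mathcal N)|\,e^{-(1-t)/2}dt .
\]
By \eqref{absgap} the two limits differ. We combine this with \eqref{Aci}, \eqref{E2} and $\varrho\sqrt n\ge\alpha/12$. Thus there is an absolute constant $c\in\,]0,1[$ such that
\begin{equation}\label{signal}
\bE_+\cE(\zeta_a(\chi))-\bE_-\cE(\zeta_a(\chi))\ge4c\alpha,\qquad|\cE(\zeta_a(\chi))|\le\alpha .
\end{equation}
The second inequality follows from \eqref{E1}.

Independent noise in the terminal value has a much smaller effect. Let $(\xi_z)$, $z\in\{-1,1\}^n$, be independent centered random variables with variances at most $\varsigma^2$, independent of $N$. For a fixed realization, the mean of $\xi_\chi$ is an average of $2^n$ of these variables, and its coefficient $c_i$ is a signed average of $2^{n-i+1}$ of them. By \eqref{E1} and \eqref{Aci}, adding $\xi_\chi$ to a function of $\chi$ changes $\cE$, in root mean square over the realizations, by at most
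\begin{equation}\label{noise}
\varsigma\Big(2^{-n/2}+2r\sum_{l\ge1}2^{-l/2}\Big)\le6r\varsigma .
\end{equation}

\smallskip
{\tt Step 3.} We turn trees into terminal values. For $z\in[-1,1]^n$ let $w(z):=\min_i|z_i|$. To a tree $T$ of depth $j\le k$ we attach a function $G_T$ on $[-1,1]^{jn}$. For $j=0$ let $G_T:=T$. For depth $j+1$ let
\[
G_T(z,z'):=w(z)\,G_{T_{\sgn z}}(z')-m_{j+1},\qquad z\in[-1,1]^n,\ z'\in[-1,1]^{jn},
\]
where $\sgn0:=1$. The constants $m_j$ do not depend on $T$ and are chosen below.

For a tree of depth $j$, insert into $G_T$ the variables $R_i(\Psi_1)$ of the last $j$ blocks. Let $v_T$ be the value, at the beginning of these blocks, of the BSDE with this terminal condition. By positive homogeneity and independence of the blocks, a tree of depth $j+1$ satisfies
\[
v_T=\cE\big(w(R)\,v_{T_{\sgn R}}\big)-m_{j+1}.
\]
Here $\cE$ and $R=(R_i(\Psi_1))_i$ belong to the first of the last $j+1$ blocks. We choose $m_1,m_2,\dots$ successively so that the means of $v_T$ under $\bP^j_+$ and $\bP^j_-$ are opposite. Write these means as $\pm s_j$, and let $\varsigma_j^2$ be the larger of the two second moments. Thus $s_0=\varsigma_0=1$. We claim that
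\begin{equation}\label{induction}
(c\alpha)^j\le s_j\le\varsigma_j\le\min\{4s_j/c,\,(4\alpha)^j\}.
\end{equation}

Assume this for $j$, and let $T$ have the law $\bP^{j+1}_\pm$. Outside an event of probability at most $nr^5\le r^3$ we have $R=\chi$, and then $w(R)v_{T_{\sgn R}}=v_{T_\chi}$. The tree is independent of the noise. So by \eqref{stab}, replacing the terminal value by $v_{T_\chi}$ changes $\cE$ by at most $2Cr^{3/2}\varsigma_j\le r\varsigma_j$ in root mean square. Given $a$, the values $v_{T_z}$ are independent, with means $s_j\zeta_a(z)$ and variances at most $\varsigma_j^2$. Now \eqref{noise} yields
\[
v_T+m_{j+1}=s_j\,\cE(\zeta_a(\chi))+\mathrm{err},
\]
where, since $n$ is large,
\[
(\bE_\pm\mathrm{err}^2)^{1/2}\le7r\varsigma_j\le\frac{28}{c\sqrt n}\,\alpha s_j\le c\alpha s_j .
\]
With \eqref{signal} we conclude that
\[
s_{j+1}\ge c\alpha s_j,\qquad|m_{j+1}|\le2\alpha s_j,\qquad\varsigma_{j+1}\le4\alpha s_j .
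\]
This proves \eqref{induction} for $j+1$.

\smallskip
{\tt Step 4.} We check that the terminal function is admissible. For $\alpha\le1/8$ we have $\sum_j|m_j|\le1$, and hence $|G_T|\le2$. If $\sgn z\ne\sgn\tilde z$, then $w(z)+w(\tilde z)\le\max_i|z_i-\tilde z_i|$. By induction, $G_T$ is $2j$-Lipschitz for the maximum norm when $T$ has depth $j$. For a tree of depth $k$, the function
\[
g_T(\psi):=\lambda_0\,G_T\big(R_1(\psi),\dots,R_{kn}(\psi)\big),\qquad\lambda_0:=\frac{r^{200}}{2k},
\]
is therefore $1$-Lipschitz and bounded by $1$. The corresponding BSDE has $Y_0=\lambda_0v_T$. One evaluation of $g_T$, at any point of $\R^d$, can be answered by reading one leaf of $T$.

\smallskip
{\tt Step 5.} Suppose that an algorithm has error at most $\lambda_0s_k/2$ for all $g_T$, and that it makes on average at most $c^2q^k/400$ evaluations, with $q$ as in Lemma \ref{trees}. Let $\pi_\pm$ be the law of $\hat Y/\lambda_0$ when $T$ is drawn from $\bP^k_\pm$. By Markov's inequality, the algorithm makes more than $q^k$ evaluations with probability at most $c^2/400$. So by Lemma \ref{trees} the total variation distance of $\pi_+$ and $\pi_-$ satisfies
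\[
\mathrm{TV}\le\delta_k+c^2/200<c^2/100 .
\]
On the other hand, the means of $\pi_+$ and $\pi_-$ differ by at least $s_k$. By \eqref{induction}, their second moments are at most $(5s_k/c)^2$. The Cauchy--Schwarz inequality gives
\[
s_k\le\int|y|\,d|\pi_+-\pi_-|\le\frac{10s_k}c\sqrt{\mathrm{TV}}<s_k,
\]
which is a contradiction.

Recall that $s_k\ge(c\alpha)^k$. We have shown that there is $c_k>0$ such that, for all small $r$ satisfying \eqref{goodscale},
\begin{equation}\label{lower}
\comp\big(c_k\,r^{200+k(1-p/2)},\ r^{-200}\big)\ge\frac{c^2q^k}{400}=r^{-pk+o(1)}.
\end{equation}
A bound $Cd^\rho\vare^{-\gamma'}$ would thus imply $pk\le200\rho+\gamma'(200+k(1-p/2))$ for every $k$. Letting $k\to\infty$ and then $p\uparrow\beta$, we get $\gamma'\ge\gamma$. This proves (ii) for $\beta>1$.

\smallskip
{\tt Step 6.} For $\beta\le1$ we take the generator $0$ and use Bakhvalov's argument \cite{Bakhvalov}. Divide $[0,1]$ into $D$ equal intervals $I_i$. In \eqref{simple} let the first coordinate be the time, and let the others be $\int\dist(t,\R\setminus I_i)\,dJ_t$. These $D$ coordinates are independent.

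Choose a set $B$ of positive finite measure on which $\iota$ has one sign and is bounded away from $0$. With positive probability $I_i\times B$ contains exactly one atom, and its time is then uniform. So the law of the contribution of $B$ to the $i$th coordinate dominates a multiple of Lebesgue measure on some interval. This property is kept when the independent contribution of $E\setminus B$ is added. Hence the joint law of the $D$ coordinates at time $1$ dominates a multiple of Lebesgue measure on a cube.

Given $n$, place $2n$ disjoint subcubes with sides of order $n^{-1/D}$ in this cube. On each of them let $g$ be the distance to its boundary, multiplied by an independent random sign, and let $g=0$ elsewhere. Each subcube contributes at least $c_Dn^{-1-1/D}$ in absolute value to $Y_0=\E g(\Psi_1)$. An algorithm with on average at most $n$ evaluations misses on average at least $n$ of the signs. Given its transcript, these are still independent and symmetric. Its error is therefore at least $c_Dn^{-1/2-1/D}$ for some choice of the signs. Thus, for all small $\vare$,
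\begin{equation}\label{bakh}
\comp(\vare,D+1)\ge c_D'\,\vare^{-2D/(D+2)}.
\end{equation}
Since $D$ is arbitrary, (ii) follows.

\smallskip
Finally, (i) and (ii) give the first assertion of (iii). The bound \eqref{bakh} holds for all small $\vare$. Under the additional assumption on $\nu$, condition \eqref{goodscale}, and with it \eqref{lower}, holds for all small $r$. In both cases the lower limit is at least $\gamma$. \qed

\appendix
\section{Appendix}

{\bf Proof of Lemma \ref{reading}}

\medskip
Constants $C$ depend only on $\int\kappa^2d\nu$. We use the bound $\nu(\kappa>u)\le Cu^{-2}$, and we put $w:=r^{10}$ and $u:=r^{24}$.

\smallskip
{\tt Step 1.} Each of $[r/8,r/4]$ and $[r/2,r]$ contains at least $r/(40w)$ disjoint open intervals of length $4w$. Hence there are $\rho_1\in\,]r/8,r/4[$ and $\rho_2\in\,]r/2,r[$ with
\[
\nu(|\kappa-\rho_l|<2w)\le Cr^7,\qquad l=1,2.
\]
Let $B:=\{\rho_1<\kappa\le\rho_2\}$. Then $r^2/C\le\Delta\le1$.

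Cut each $I_i$ into equal subintervals $I$ of length $\Delta'\in[r^{103}/2,r^{103}]$. Put $H:=r^{54}\Delta'$ and
\[
\varphi_I(t):=\min\{H,\dist(t,\R\setminus I)\}.
\]
Let the first coordinate of $\Psi$ be the time. For each subinterval add the coordinate $\Psi^I:=\int\varphi_I\,dJ$. The functions $\varphi_I$ vanish outside disjoint intervals, so the vector $(\varphi_I)_I$ is bounded by $1$ and $1$-Lipschitz. Thus $\Psi$ has the form \eqref{simple}, and $d\le1+2r^{-103}$.

Let $\vartheta$ be equal to $1$ on $[\rho_1+w,\rho_2-w]$, equal to $-1$ outside $]\rho_1-w,\rho_2+w[$, and linear in between. Define
\[
R_i(\psi):=\max_{I\subseteq I_i}\vartheta\big(|\psi^I|/H\big).
\]
Its Lipschitz constant is at most $1/(wH)\le2r^{-167}$, and $R_i(\Psi_1)$ depends only on the noise in $I_i$.

\smallskip
{\tt Step 2.} Call an atom $(t,x)$ of $N$ large if $\kappa(x)>u$. Large atoms have intensity at most $Cr^{-48}$. The variable $\Psi^I_1/H$ is the sum of three terms:
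\begin{itemize}
\item the sum of $\iota(x)\varphi_I(t)/H$ over the large atoms;
\item their compensator, which is bounded by $C\Delta'/u\le w/2$;
\item the compensated integral $M^I$ over the other atoms.
\end{itemize}
The fourth moment of the last term satisfies
\[
\E(M^I)^4\le\Delta'\int_{\{\kappa\le u\}}\kappa^4d\nu+3\Big(\Delta'\int\kappa^2d\nu\Big)^2\le C\Delta'(u^2+\Delta').
\]
There are at most $1/\Delta'$ subintervals in $I_i$. We exclude the following events within $I_i$:
\begin{enumerate}[(a)]
\item $|M^I|>w/2$ for some $I$, which has probability at most $C(u^2+\Delta')w^{-4}\le Cr^8$;
\item some $I$ contains two large atoms, which has probability at most $C\Delta'r^{-96}\le Cr^7$;
\item some $I$ contains a large atom at a time with $\varphi_I(t)<H$, which has probability at most $Cr^{54-48}=Cr^6$;
\item some atom satisfies $|\kappa(x)-\rho_l|<2w$ for $l=1$ or $l=2$, which has probability at most $Cr^7$.
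\end{enumerate}
For small $r$ their total probability is at most $r^5$.

Outside these events, $|\Psi^I_1|/H$ is within $w$ of $\kappa(x)$ if $I$ contains a large atom $(t,x)$, and within $w$ of $0$ otherwise. All atoms with $x\in B$ are large. By (d), $\vartheta(|\Psi_1^I|/H)$ equals $1$ if $N(I\times B)\ge1$, and $-1$ otherwise. Hence $R_i(\Psi_1)=\chi_i$. \qed

\end{document}
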